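\documentclass{article}

\usepackage{latexsym,amssymb,amsmath}

\newcommand\var[1]{\langle #1\rangle}
\newcommand\code[1]{\lceil #1\rceil}
\newcommand\imp{\Rightarrow}
\newcommand\nimp{\rightarrowtail}
\newcommand\fa{\forall}
\newcommand\proc{\mathsf{proc}}
\newcommand\pick{\mathsf{pick}}
\newcommand\halt{\mathsf{stop}}
\newcommand\pass{\mathsf{pass}}
\newcommand\yes{\mathsf{yes}}
\newcommand\no{\mathsf{no}}
\newcommand\id{\mathsf{id}}
\newcommand\up{{\uparrow}}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\newenvironment{example}{\par\medskip\noindent{\em Example.}~}{\par\medskip}
\newenvironment{proof}{\par\noindent{\em Proof.}~}{\hfill$\Box$\par\medskip}

\title{On the Need for Names in Proof Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
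When the hypotheses of a natural deduction proof have no names, a cut can be
eliminated in several ways. We show that no rule for making this choice is
strongly normalizing, already in the logic of implication. In second-order
logic no deterministic rule is even weakly normalizing, and a finite supply of
names does not help. Strategies that inspect the whole proof can normalize, but
all of them are NP-hard in second-order logic and non-elementary in higher-order
logic.
\end{abstract}

\section{Introduction}

We prove that the normalization theorems of natural deduction depend on the
names given to the hypotheses: no discharge convention can take their place.

\subsection{Normalization without names}

If the context of a sequent is a set of propositions, a proof does not say which
introduction rule discharges a given use of a hypothesis. Dowek and Jiang
\cite{DJ} call such proofs {\em schemes}. A scheme is written like a
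$\lambda$-term with a single variable $\var{A}$ of each type $A$. To contract a
redex $((\lambda_A t)~u)$, one has to decide which occurrences of $\var{A}$ in
$t$ receive $u$. We call {\em rule} any way of deciding this from the redex and
its context.

The traditional rule is total discharge, where a variable belongs to the nearest
binder of its type. Statman and Leivant showed that it is not strongly
normalizing \cite{Leivant,TS}. Dowek and Jiang looked for a better one. They
conjectured that their {\em minimal} rule is strongly normalizing, and asked the
same question for the rule that selects the furthest binder. They also stated
that minimal weak head reduction terminates in second-order arithmetic $HA_2$,
and posed the problem of proving normalization for other strategies.

We settle these questions for all rules at once.

\begin{itemize}
\item No rule is strongly normalizing on simply-typed schemes (Theorem
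\ref{thSN}). In particular the conjecture is false.

\item No deterministic rule is weakly normalizing in second-order logic or in
$HA_2$, whatever the order in which redexes are contracted (Theorem \ref{thWN}).
This remains so if the rule may use any fixed number of names of each type, and
also receives $o(n)$ bits of arbitrary advice for each redex with $n$ nodes.
Thus the normalization theorem of \cite{DJ} does not hold, and no change of rule
restores it.

\item A {\em strategy} may inspect the whole scheme, and choose both the redex
and the way to contract it. Computable normalizing strategies exist. But
satisfiability reduces in polynomial time to every normalizing strategy for
second-order logic (Theorem \ref{thNP}), and no normalizing strategy for
higher-order logic is computable in elementary time (Theorem \ref{thHO}).
\end{itemize}

The last two bounds concern the cost of choosing {\em one} step, and are
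unrelated to the length of reductions. With names, contracting the leftmost
redex is a normalizing strategy in both logics, and each step takes polynomial
time.

\subsection{What a name records}

Even if every variable of a scheme has only one possible binder, a reduct of
this scheme may be ambiguous. This happens in two ways.

First, substitution may move a variable under another binder of its type.
Choosing the wrong binder then amounts to dynamic binding. It is well known that
dynamic binding, like assignment \cite{Landin}, gives recursion. We build two
redexes for which both choices do so, in different surroundings. The alternation
between two types that we use is similar to that of the second counter-example
of \cite{DJ}.

Second, instantiating a quantifier may make two different hypotheses equal.
Choosing the wrong binder then amounts to a test of type equality. Girard
\cite{Girard71} showed that adding such a test, his operator $J$, destroys the
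normalization of System $F$. Our basic loop is adapted from the variant given by
Harper and Mitchell \cite{HM}. To obtain lower bounds, we build proofs that hold
or compute a secret, record it only in their bindings, and then lose it by
instantiation. Such a proof restarts whenever the secret is guessed wrongly.

\subsection{Names and renaming}

A different line of work asks which terms can be reduced without renaming. Blum
and Ong \cite{BO} show that no capture occurs in the safe $\lambda$-calculus,
and Frontull, Moser and van Oostrom \cite{FMO} study when names can be chosen in
advance so as to avoid all captures. There the reduction is fixed and the terms
are restricted. Here all proofs are allowed, the reduction is free, and we ask
only that some normal proof of the same proposition be reached.

\medskip

We begin with strong normalization for simple types (Section \ref{secsimple}).
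We then introduce second-order schemes (Section \ref{secsecond}) and a way to
program with them (Section \ref{secprog}). It is applied to weak normalization
(Section \ref{secweak}) and to the complexity of strategies (Section
\ref{seccomplex}).

\section{Simply-typed schemes}
\label{secsimple}

\subsection{The calculus}

We recall the definitions of \cite{DJ}. Types are built with $\imp$ from atomic
types, and one atomic type $o$ will suffice. A {\em context} is a finite set of
types.

\begin{definition}[Schemes]
The simply-typed schemes are given by
$$t = \var{A}~|~\lambda_A t~|~(t~t')$$
In a context $\Gamma$, the variable $\var{A}$ has type $A$ if $A \in \Gamma$.
The scheme $\lambda_A t$ has type $A \imp B$ if $t$ has type $B$ in
$\Gamma \cup \{A\}$. The scheme $(t~u)$ has type $B$ if $t$ has type $A \imp B$
and $u$ has type $A$.
\end{definition}

All schemes below are well-typed. A scheme is {\em closed} if it is typed in the
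empty context. The context of a subscheme is that of the whole scheme, extended
with the types of the $\lambda$'s above it.

\begin{definition}[Reduction]
\label{defred}
A {\em reduct} of the redex $((\lambda_A t)~u)$ in the context $\Gamma$ is
obtained from $t$ by replacing some occurrences of $\var{A}$ with $u$. An
occurrence may be left in place only if $A \in \Gamma$ or if it lies under a
$\lambda_A$ of $t$. We write $s \rhd s'$ when $s'$ results from replacing a
redex of $s$ with one of its reducts in its context.
\end{definition}

Reduction preserves types \cite{DJ}. We call a redex in context, and the
corresponding step, {\em determined} if there is only one reduct. This is the
case if $u = \var{A}$. It is also the case if $A \notin \Gamma$ and no
occurrence of $\var{A}$ lies under a $\lambda_A$ of $t$.

\subsection{Rules}

\begin{definition}[Rule]
A {\em rule} assigns to each redex in context a non-empty set of its reducts,
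which it is said to {\em allow}. It is {\em strongly normalizing} if there is no
infinite sequence of allowed steps.
\end{definition}

A rule need not be computable or uniform in any sense. The minimal, maximal,
closest binder and furthest binder strategies of \cite{DJ} are rules. The
minimal one replaces only the occurrences that must be replaced. The furthest
binder one replaces none if $A \in \Gamma$, and all of them otherwise. Every
rule allows every determined step.

\begin{example}
Let $C = o \imp o$ and $A = C \imp o$. In the context $\{C, C \imp A\}$, let
$$q = \lambda_o ((\lambda_A \var{o})~(\lambda_C \var{o}))
\qquad
r = ((\lambda_A (\var{A}~\var{C}))~(\var{C \imp A}~\var{C}))$$
Both the minimal rule and the furthest binder rule allow the cycle
$$\begin{array}{rcl}
(q~(q~r)) &\rhd& ((\lambda_A (q~r))~(\lambda_C (q~r)))\\
&\rhd& ((\lambda_A (q~(\var{A}~\var{C})))~(\lambda_C (q~r)))\\
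&\rhd& (q~((\lambda_C (q~r))~\var{C}))~~\rhd~~(q~(q~r))
\end{array}$$
\end{example}

\subsection{Strong normalization}

Only the second step of this example is undetermined, and a rule can avoid the
cycle by replacing the variable there. We now give two redexes for which there
is no such escape.

Throughout this subsection $i \in \{0,1\}$ and $j = 1-i$. Define
$$O = o \imp o \qquad C_0 = O \imp o \qquad C_1 = C_0 \imp o$$
$$Q_i = C_i \imp O \qquad A_i = O \imp Q_j \imp o$$
$$\Gamma = \{C_0, C_1, A_0, A_1, o \imp A_0, o \imp A_1\}
\qquad \Gamma_i = \Gamma \cup \{Q_i\}$$
The types $o$, $O$, $Q_0$, $Q_1$ and the six types in $\Gamma$ are pairwise
distinct. Let
$$\begin{array}{rcll}
y_i &=& \lambda_O \lambda_{Q_i}
(\var{O}~(\var{A_i}~(\var{Q_i}~\var{C_i})~(\lambda_{C_j} \var{O})))
& \mbox{of type $A_j$}\\
p_i &=& \lambda_o ((\lambda_{A_i} \var{o})~y_j) & \mbox{of type $O$}\\
b_i[w] &=& (w~(\var{Q_i}~\var{C_i})~(\lambda_{C_j} p_i))
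& \mbox{of type $o$, for $w$ of type $A_i$}\\
r_i &=& ((\lambda_{A_i} b_i[\var{A_i}])~y_j) & \mbox{of type $o$}
\end{array}$$
The schemes $y_j$ and $p_i$ contain neither $\var{A_i}$ nor $\var{Q_i}$. Hence
$r_i$ has exactly two reducts in $\Gamma_i$, namely $b_i[y_j]$ and
$b_i[\var{A_i}]$.

\begin{proposition}
\label{propreplace}
A rule that allows $r_i \rhd b_i[y_j]$ in $\Gamma_i$ for both values of $i$ is
not strongly normalizing.
\end{proposition}

\begin{proof}
In the context $\Gamma$, let $t_i = (y_i~p_i~(\lambda_{C_i} p_j))$. Then
$$\begin{array}{rcl}
t_i &\rhd& ((\lambda_{Q_i} (p_i~b_i[\var{A_i}]))~(\lambda_{C_i} p_j))\\
&\rhd& ((\lambda_{Q_i} r_i)~(\lambda_{C_i} p_j))\\
&\rhd& ((\lambda_{Q_i} b_i[y_j])~(\lambda_{C_i} p_j))\\
&\rhd& (y_j~((\lambda_{C_i} p_j)~\var{C_i})~(\lambda_{C_j} p_i))\\
&\rhd& t_j
\end{array}$$
The first, second and fourth steps contract binders of types $O$, $o$ and $Q_i$.
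In each case this type is not in the context of the redex and is not bound again
in its body, so the step is determined. The fifth step is determined because its
argument is $\var{C_i}$. The third contracts $r_i$ in $\Gamma_i$, and is allowed
by hypothesis. Thus the rule allows a cycle from $t_0$ to $t_1$ and back.
\end{proof}

\begin{proposition}
\label{propkeep}
A rule that allows $r_i \rhd b_i[\var{A_i}]$ in $\Gamma_i$ for some $i$ is not
strongly normalizing.
\end{proposition}

\begin{proof}
We work in the context $\Theta = \Gamma_i \setminus \{A_i\}$, in which $r_i$ is
still well-typed. Let $f = \var{o \imp A_i}$ and
$$q = \lambda_o ((\lambda_{A_i} \var{o})~(f~\var{o})) \qquad
d[w] = b_i[(f~w)] \qquad w_n = d^n[(q~r_i)]$$
The hole of $d$ is under no binder, and neither $d$ nor $q$ contains
$\var{A_i}$. We have
$$\begin{array}{rcl}
(q~w_n) &\rhd& ((\lambda_{A_i} d^n[(q~r_i)])~(f~w_n))\\
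&\rhd& ((\lambda_{A_i} d^n[(q~b_i[\var{A_i}])])~(f~w_n))\\
&\rhd& d^n[(q~w_{n+1})]
\end{array}$$
The first step is determined because $o \notin \Theta$ and the body of $q$ has
no $\lambda_o$. The second contracts $r_i$ in
$\Theta \cup \{A_i\} = \Gamma_i$, and is allowed by hypothesis. The third is
determined because $A_i \notin \Theta$ and the only occurrence of $\var{A_i}$ in
the body is under no binder of this body. The subscheme $(q~w_{n+1})$ is again
in the context $\Theta$, so the reduction goes on forever.
\end{proof}

\begin{theorem}[No rule is strongly normalizing]
\label{thSN}
There are three closed simply-typed schemes such that every rule allows an
infinite reduction from at least one of them.
\end{theorem}

\begin{proof}
Every rule satisfies the hypothesis of Proposition \ref{propreplace}, or that of
Proposition \ref{propkeep} for $i = 0$ or $i = 1$. Close the three initial
schemes by abstracting over their contexts. This changes the context of no
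redex.
\end{proof}

\section{Second-order schemes}
\label{secsecond}

\subsection{The calculus}

\begin{definition}[Second-order schemes]
The types and schemes of second-order logic are given by
$$A = X~|~A \imp A'~|~\fa X~A
\qquad
t = \var{A}~|~\lambda_A t~|~(t~t')~|~\Lambda X~t~|~(t~A)$$
The scheme $\Lambda X~t$ has type $\fa X~A$ if $t$ has type $A$ and $X$ is not
free in the context. The scheme $(t~B)$ has type $[B/X]A$ if $t$ has type
$\fa X~A$. We add to Definition \ref{defred} the redex $((\Lambda X~t)~B)$,
whose only reduct is $[B/X]t$.
\end{definition}

Types and schemes are identified up to renaming of bound type variables, and
type variables are never captured. We write
$$\top = \fa X~(X \imp X) \qquad 1_A = \lambda_A \var{A} \qquad
\id = \Lambda X~1_X$$
The {\em nodes} of a scheme are the occurrences of its five constructs. The
types it contains do not contribute any nodes.

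\subsection{Impredicative arithmetic}

The theory $HA_2$ of \cite{DJ} is a many-sorted theory with a congruence
$\equiv$ on propositions and a conversion rule. Its schemes are formed and
reduced as above, with variables and terms of the theory in the last two
constructs. We need only the following features. There is a sort of nullary
classes, with a predicate $\epsilon_0$. Thus a second-order type can be read as
a proposition, by writing $\epsilon_0(X)$ for $X$. For each type $S$ with free
variables $Y_1, \ldots, Y_n$, there is a function symbol $f_S$ such that
$\epsilon_0(f_S(Y_1, \ldots, Y_n)) \equiv S$.

Reduction compares annotations syntactically. We therefore need a coding of
types that commutes with substitution, and we obtain it by extracting maximal
free subexpressions, as in \cite{Hughes}.

\begin{proposition}[Embedding]
\label{propembed}
There is an injective translation of second-order schemes into schemes of
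$HA_2$ that preserves typing, closedness and nodes, and under which the one-step
reducts of a scheme and of its translation correspond bijectively. The
translation and its inverse are computable in polynomial time.
\end{proposition}

\begin{proof}
Let $\code{X} = X$. If $A$ is not a variable, consider the proper subformula
occurrences of $A$ that contain no variable bound above them in $A$. Let
$B_1, \ldots, B_n$ be the maximal ones, from left to right. Let $S$ be obtained
from $A$ by replacing them with $Y_1, \ldots, Y_n$, and let
$\code{A} = f_S(\code{B_1}, \ldots, \code{B_n})$.

This coding is injective, and $\epsilon_0(\code{A}) \equiv A$ by induction. Each
occurrence of a free variable of $A$ lies in some $B_l$, so a substitution does
not change $S$. Hence $\code{[B/X]A} = [\code{B}/X]\code{A}$.

Translate a scheme by replacing each annotation $A$ of a variable or a binder
with $\epsilon_0(\code{A})$, and each type argument $A$ with $\code{A}$. Typing
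is preserved, using conversion. Two annotations are equal after translation
exactly when they were equal before, and translation commutes with substitution.
So the reducts correspond.
\end{proof}

\subsection{A counter-example to weak minimal reduction}

The mechanism of the next sections can be seen in a small example. Let
$$w = \lambda_{\top} (\var{\top}~\top~\var{\top}) \qquad
d = \Lambda X~((\lambda_{X \imp X} \lambda_{\top \imp \top}
\var{X \imp X})~1_X~w)$$
The scheme $d$ is closed and has type $\top$. Head reduction with the minimal
rule gives the cycle
$$\begin{array}{rcl}
(d~\top~d) &\rhd& ((\lambda_{\top \imp \top} \lambda_{\top \imp \top}
\var{\top \imp \top})~1_{\top}~w~d)\\
&\rhd& (1_{\top \imp \top}~w~d)~~\rhd~~(w~d)~~\rhd~~(d~\top~d)
\end{array}$$
By Proposition \ref{propembed}, this contradicts Theorem 5.1 and Proposition 5.4
of \cite{DJ}. The gap is in the axiom case of their Proposition 5.3, which
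assumes that $\var{A}$ is affected only by the substitutions recorded for $A$.
A substitution recorded for another type affects it too, once instantiation has
made the two types equal.

This particular scheme can be normalized by contracting the redex inside $d$
first. To reach results about all orders of reduction, we need schemes that
never offer a second redex.

\section{Programming with schemes}
\label{secprog}

We define a small language in continuation-passing style, with named variables,
and translate it into schemes. A translated program has one redex at a time, and
all its steps are determined except those of one construct, $\pick$.

\subsection{Programs}

\begin{definition}[Programs]
Program types $\sigma$, values $V$, procedures $F$ and commands $P$ are given by
$$\begin{array}{rcl}
\sigma &=& X~|~\fa \vec{X}~\neg(\sigma_1, \ldots, \sigma_n)\\
V &=& x~|~F\\
F &=& \proc[\vec{X}](x_1 : \sigma_1, \ldots, x_n : \sigma_n).~P\\
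P &=& \halt~|~V[\vec{\tau}](V_1, \ldots, V_n)~|~
\pick_{\pi}(F_1, \ldots, F_a)(V)
\end{array}$$
where $n \geq 0$, $\vec{\tau}$ is a list of program types, and the {\em index}
$\pi$ is a function from some set $\{1, \ldots, m\}$ to $\{1, \ldots, a\}$.

The procedure displayed has type
$\fa \vec{X}~\neg(\sigma_1, \ldots, \sigma_n)$ if its body is well-typed. A
{\em call} $V[\vec{\tau}](V_1, \ldots, V_n)$ is well-typed if $V$ has such a
type and each $V_l$ has type $[\vec{\tau}/\vec{X}]\sigma_l$. A pick is
well-typed if each $F_l$ has a type $\sigma_l$ and $V$ has type
$\neg(\sigma_{\pi(1)}, \ldots, \sigma_{\pi(m)})$.
\end{definition}

A call also records the type of $V$, which we leave implicit. We omit empty
square brackets and evident types. When $m = 1$ we identify $\pi$ with $\pi(1)$.
We write $\mathsf{let}~k = F~\mathsf{in}~P$ for $(\proc(k).~P)(F)$.

\begin{definition}[Execution]
A closed call executes by substitution:
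$$(\proc[\vec{X}](\vec{x}).~P)[\vec{\tau}](\vec{V})
\leadsto [\vec{V}/\vec{x}][\vec{\tau}/\vec{X}]P$$
A closed pick is {\em blind} if $F_1, \ldots, F_a$ have the same type and
contain no pick. For a blind pick and any function $\pi'$ from
$\{1, \ldots, m\}$ to $\{1, \ldots, a\}$, called the {\em outcome},
$$\pick_{\pi}(F_1, \ldots, F_a)(V) \leadsto
V(F_{\pi'(1)}, \ldots, F_{\pi'(m)})$$
\end{definition}

In our programs, the procedures of a pick generally have different types in the
text, so the index matters for typing. Every pick will have become blind by the
time it is executed.

\subsection{Translation}

Two devices are used. Each program variable is tagged with its own bound type
variable, which is instantiated only just before the program variable is
substituted. And the body of each procedure is put behind a {\em guard}, a
variable that is later replaced with the identity. The latter is the usual way
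of keeping a $\lambda$-term in normal form.

For types $A$, $B$, $U$, a fresh variable $Z$ and a scheme $t$, let
$$A^{U} = (U \imp U) \imp A \qquad
A \nimp B = \fa Z~(A^{Z} \imp B) \qquad
\up t = \lambda_{\top \imp \top} t$$
If $t$ has type $A$, then $\up t$ has type $A^{\top}$.

\begin{definition}[Translation]
For program types, $X^* = X$ and
$$(\fa \vec{X}~\neg(\sigma_1, \ldots, \sigma_n))^* =
\fa \vec{X}~(\sigma_1^* \nimp \ldots \nimp \sigma_n^* \nimp \top \nimp \top)$$
Each variable $x : \sigma$ is given a fresh type variable $Z_x$, and we let
$A_x = (\sigma^*)^{Z_x}$. A value $V$ is translated into a sequence
$\underline{V}$ of two arguments, a type and a scheme:
$$\underline{x} = Z_x~\var{A_x} \qquad \underline{F} = \top~(\up F^*)$$
A command $P$ is translated into a scheme $P^* = (h~\vec{e})$, whose head $h$ is
a variable or an abstraction.
\begin{itemize}
\item $\halt^* = \id$.
\item If $\underline{V} = U~v$, then
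$$(V[\vec{\tau}](V_1, \ldots, V_n))^* =
(v~1_U~\vec{\tau}^{\,*}~\underline{V_1} \ldots \underline{V_n}~\top~(\up \id))$$
\item If $F_l$ has type $\sigma_l$, then
$(\pick_{\pi}(F_1, \ldots, F_a)(V))^* = (H~\underline{V}~\top~(\up \id))$, where
$$H = ((\lambda_{\sigma_1^*} \ldots \lambda_{\sigma_a^*}
D[\var{\sigma_{\pi(1)}^*}, \ldots, \var{\sigma_{\pi(m)}^*}])~
F_1^* \ldots F_a^*)$$
Here $D$ is the scheme with $m$ holes such that
$D[G_1^*, \ldots, G_m^*] = (\proc(k).~k(G_1, \ldots, G_m))^*$ for all
procedures $G_l$ of types $\sigma_{\pi(l)}$. We call $H$ the {\em core} of the
pick, and the $m$ variables displayed its {\em slots}.
\end{itemize}
Finally, let $F = \proc[\vec{X}](x_1, \ldots, x_n).~P$, let
$P^* = (h~\vec{e})$, and let $B$ be the type of $h$. Then
$$F^* = \Lambda \vec{X}~\Lambda Z_{x_1} \lambda_{A_{x_1}} \ldots
\Lambda Z_{x_n} \lambda_{A_{x_n}}
\Lambda Z \lambda_{\top^{Z}} (\var{\top^{Z}}~1_Z~B~h~\vec{e})$$
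where $Z$ is fresh. The variable $\var{\top^{Z}}$ is the guard.
\end{definition}

By induction, $F^*$ has type $\sigma^*$ if $F$ has type $\sigma$, and $P^*$ has
type $\top$, in the context made of the $A_x$ for the free variables $x$. The
index of a pick enters the translation only through the types
$\sigma_{\pi(l)}$. This gives the following fact.

\begin{proposition}[Loss of the index]
\label{proploss}
If the procedures of a pick occurring in $P$ all have the same type, then $P^*$
does not depend on the values taken by the index of this pick.
\end{proposition}

\subsection{Simulation}

\begin{proposition}[Simulation]
\label{propsim}
Let $P$ be a closed command.
\begin{enumerate}
\item If $P$ is a call and $P \leadsto P'$, then $P^*$ reduces to $P'^*$ by
determined steps, whose number is linear in the number of arguments of the call.

\item If $P$ is a blind pick, then the first $a$ steps from $P^*$ take place in
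its core, and turn it into $D[F_{\pi'(1)}^*, \ldots, F_{\pi'(m)}^*]$ for some
outcome $\pi'$. A bounded number of determined steps then leads to $P'^*$, where
$P \leadsto P'$ with this outcome.
\end{enumerate}
In both cases, each scheme met before $P'^*$ has exactly one redex, which is at
its head and has the empty context.
\end{proposition}

\begin{proof}
In $F^*$, every maximal application has a guard as its head. So $F^*$ is normal.
Program variables and slots are never in function position in $F^*$ or in $D$,
so replacing them with normal schemes creates no redex. A guard is replaced only
when all the binders above it have been contracted. Hence, in the reductions
described below, all arguments and the body of the head abstraction are normal.
This proves the last assertion.

The variable occurrences in a translation are of three forms:
\begin{itemize}
\item[(a)] program variables and guards, of type $A^{Z}$, where the type
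variable $Z$ belongs to this program variable or guard alone;
\item[(b)] variables inside $1_Z$, $1_{\top}$ and $\id$, whose type is a type
variable or $\top$;
\item[(c)] slots, whose type is the translation of the type of a procedure,
hence is a universal type different from $\top$.
\end{itemize}
Each binder has a type of one of these forms, or the type $\top \imp \top$.

Consider a call of a procedure $F$ with body $P_0$. The first redex is
$((\up F^*)~1_{\top})$. No variable has type $\top \imp \top$, so the only
reduct is $F^*$. The next steps substitute $\vec{\tau}^{\,*}$ for $\vec{X}$,
which commutes with translation.

Each parameter $x$, whose argument is a closed procedure $G$, then takes two
steps. The first replaces $Z_x$ with $\top$, and leaves a head redex
$((\lambda_{A^{\top}} t)~(\up G^*))$. All the other tags in $t$ are still bound
type variables, including those in the arguments already substituted. By the
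list above, the occurrences of $\var{A^{\top}}$ in $t$ are therefore exactly
those of $x$, and $t$ has no binder of type $A^{\top}$. The context is empty, so
the step is determined and replaces all these occurrences. The two steps turn
$\underline{x}$ into $\underline{G}$, and $1_{Z_x}$ into $1_{\top}$. This is the
translation of the substitution of $G$ for $x$.

The guard is treated in the same way. We reach
$((\up \id)~1_{\top}~B~h~\vec{e})$, where $(h~\vec{e})$ is the translation of
the instance $P'$ of $P_0$. Three determined steps lead to
$(\id~B~h~\vec{e})$, to $(1_B~h~\vec{e})$, and to $P'^*$.

Consider now a blind pick. Its $a$ binders and its slots all have the same type
$A$. The $F_l^*$ contain no occurrence of the form (c), hence none of $\var{A}$.
So the $l$-th step replaces some of the remaining slots with $F_l^*$ and changes
nothing else in the body. The $a$-th step must replace all the remaining slots.
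This defines $\pi'$. The core has become the translation of
$\proc(k).~k(F_{\pi'(1)}, \ldots, F_{\pi'(m)})$, and the reduction continues as
for a call of this procedure with the argument $V$.
\end{proof}

\subsection{Restarting}

All our programs use the following types and procedures.
$$\rho = \fa X~\neg(X) \qquad T(\sigma) = \neg(\sigma, \neg())$$
$$\begin{array}{rcll}
\pass &=& \proc(y : X, c).~c() & \mbox{of type $T(X)$}\\
\omega &=& \proc(y : \rho, c).~y[\rho](y) & \mbox{of type $T(\rho)$}
\end{array}$$
For a closed procedure $\Delta$ of type $\rho$, let
$\Omega_{\Delta} = \Delta[\rho](\Delta)$. When $X$ is instantiated with $\rho$,
the procedures $\pass$ and $\omega$ get the same type, and
$$\pass(\Delta, V) \leadsto V() \qquad
\omega(\Delta, V) \leadsto \Omega_{\Delta}$$
Given $a$ and $1 \leq l \leq a$, we also let
$$U_l = \proc(k).~k(\omega, \ldots, \omega, \pass, \omega, \ldots, \omega)$$
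where $k$ has $a$ arguments and $\pass$ is the $l$-th. The types of
$U_1, \ldots, U_a$ are distinct, and become equal when $X$ is instantiated with
$\rho$.

\section{Weak normalization}
\label{secweak}

\subsection{Marked rules}

We now give rules two additional resources: some memory in each node, and some
information from outside the redex.

\begin{definition}[Marked rule]
Let $k \geq 1$. A {\em marked scheme} is a scheme with a mark in
$\{1, \ldots, k\}$ on each node. A {\em marked rule} assigns to each marked
redex in context a set of marked schemes, each of which becomes a reduct of this
redex when the marks are erased. A step leaves the marks outside the redex
unchanged.

A marked rule is {\em narrow} if there is a function $s$ with $s(n) = o(n)$ such
that, for redexes with at most $n$ nodes, this set has at most $2^{s(n)}$
elements.
\end{definition}

A deterministic rule is narrow, with $k = 1$. So is a $\lambda$-calculus with
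$k$ variables of each type, with any deterministic policy for renaming inside
the redex and for resolving clashes. If such a policy also reads $o(n)$ bits
about the rest of the scheme, or about the past of the reduction, its steps are
still those of a narrow rule: take the set of its answers over all values of
these bits.

\subsection{Impredicative theories}

For a function $\pi$ from $\{1, \ldots, m\}$ to $\{1, \ldots, a\}$, let
$$\begin{array}{rcl}
\Delta_{\pi} &=& \proc[X](x : X).~\pick_{\pi}(U_1, \ldots, U_a)
(\proc(u_1, \ldots, u_m).~R_1)\\
R_i &=& u_i(\proc(w_1, \ldots, w_a).~w_{\pi(i)}(x, \proc().~R_{i+1}))\\
R_{m+1} &=& \halt
\end{array}$$
The variable $u_i$ has the type of $U_{\pi(i)}$, so $w_{\pi(i)}$ has type
$T(X)$ in $R_i$. Thus $\Delta_{\pi}$ is a closed procedure of type $\rho$. We
write $\Omega_{\pi}$ for $\Omega_{\Delta_{\pi}}$.

\begin{proposition}
\label{propsecret}
The command $\Omega_{\pi}$ executes to a blind pick whose core depends only on
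$a$ and $m$. If the outcome is $\pi$, calls then lead to $\halt$. For every
other outcome, calls lead back to $\Omega_{\pi}$.
\end{proposition}

\begin{proof}
The first call replaces $X$ with $\rho$ and $x$ with $\Delta_{\pi}$. The pick is
then blind, and its core does not depend on $\pi$, by Proposition
\ref{proploss}. After the outcome $\pi'$, the variable $u_i$ is replaced with
$U_{\pi'(i)}$. So $R_i$ calls $\pass$ if $\pi'(i) = \pi(i)$, which leads to
$R_{i+1}$. Otherwise it calls $\omega$, which leads to $\Omega_{\pi}$.
\end{proof}

\begin{theorem}[No narrow rule is weakly normalizing]
\label{thWN}
For every narrow marked rule for second-order logic, or for $HA_2$, there is a
closed scheme of type $\top$ from which the rule reaches no normal form,
whatever the initial marks and the order of the contractions. Every scheme it
reaches has a head redex.
\end{theorem}

\begin{proof}
By Proposition \ref{propembed}, it is enough to treat second-order logic. Let
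$k$ be the number of marks, and fix $a = k^4 + 1$. Let $H_m$ be the core in
Proposition \ref{propsecret}.

Each slot contributes four nodes to $H_m$: an application to the type $\top$, an
application to a scheme, the abstraction $\up$, and the variable. So $H_m$ has
$4m + c$ nodes, where $c$ depends only on $a$. Each of the $a$ redexes
contracted in the core has at most $c'm$ nodes, where $c'$ also depends only on
$a$.

Call an outcome {\em possible} if the rule can produce it from some marking of
$H_m$. The $a$ steps concerned take place inside $H_m$, in the empty context. So
this notion does not depend on what surrounds $H_m$, and the number of possible
outcomes is at most
$$k^{4m+c}~2^{a\,s(c'm)} = (k^4)^m~2^{o(m)}$$
For large $m$ this is less than $a^m$. Choose such an $m$, and a function $\pi$
that is not a possible outcome.

By Propositions \ref{propsim} and \ref{propsecret}, a reduction from a marking
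of $\Omega_{\pi}^*$ can only proceed to the pick, produce an outcome different
from $\pi$, and return to a marking of $\Omega_{\pi}^*$. All the schemes on the
way have a head redex.
\end{proof}

Neither bound in the definition of a narrow rule can be dropped. With
unboundedly many marks one has the $\lambda$-calculus. With $2^n$ reducts one
has the full relation $\rhd$, which is weakly normalizing by Proposition
\ref{propcomputable} below.

\subsection{Predicative theories}

Theorem \ref{thWN} depends on impredicativity. Consider any theory in the
framework of \cite{DJ}, that is, given by a non-confusing congruence stable
under substitution. Call it {\em predicative} if one can assign an ordinal $|A|$
to each proposition, the same to congruent propositions, so that
$$|A|, |B| < |A \imp B| \qquad |[a/x]A| < |\fa x~A|$$
for all terms $a$. Predicate logic is an example. The classical argument by
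degrees \cite{Prawitz} applies to these theories and makes no use of names.

\begin{proposition}
In a predicative theory, every sequence of contractions of innermost redexes is
finite, whichever reducts are chosen. Hence every rule is weakly normalizing.
\end{proposition}

\begin{proof}
The type of a subscheme is unique up to the congruence, by induction on the
subscheme and non-confusion. Call {\em degree} of a redex the ordinal of the
type of its function part. Contracting an innermost redex duplicates no redex,
and the other redexes keep their degrees, since reduction preserves types. The
function part of a new redex is either a copy of the argument or the reduct
itself. In both cases its degree is smaller than that of the contracted redex.
So the multiset of degrees decreases.
\end{proof}

\section{The complexity of strategies}
\label{seccomplex}

\subsection{Strategies}

\begin{definition}[Strategy]
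A {\em strategy} is a function $\mathcal{S}$ that maps each closed scheme $t$
that is not normal to a scheme such that $t \rhd \mathcal{S}(t)$. It is
{\em normalizing} if iterating it from any closed scheme leads to a normal form.
\end{definition}

A choice made in view of the whole scheme escapes Theorems \ref{thSN} and
\ref{thWN}, because names can be reconstructed by exhaustive search. The next
proposition refines the observation of \cite{DJ} that schemes can mimic
$\lambda$-terms.

\begin{proposition}
\label{propcomputable}
There is a computable function that, given a second-order scheme and one of its
redexes, selects a reduct in such a way that all the resulting reductions are
finite. In particular, there is a computable normalizing strategy.
\end{proposition}

\begin{proof}
A {\em naming} of $t$ attaches each variable occurrence to a binder of its type
above it, or to the context. There are finitely many namings, and each is a term
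of System $F$, hence is strongly normalizing \cite{Girard72}. So the length of
its longest reduction is computable. Select a naming for which this length is
least, contract the given redex in it, and erase the names. The result is a
reduct in the sense of Definition \ref{defred}, and the least length is smaller
for it than for $t$.
\end{proof}

The same proof applies to any system whose $\lambda$-terms are strongly
normalizing, including the higher-order logic of Section \ref{secho}.

In $\Omega_{\pi}$, a strategy can read $\pi$ in the text of $\Delta_{\pi}$. We
shall now make $\Delta$ compute its secret. In the scope of $X$ and $x : X$, we
use
$$\begin{array}{rcll}
E(\sigma) &=& \neg(\neg(\sigma), \neg())\\
\yes &=& \proc(k, f).~k(x) & \mbox{of type $E(X)$}\\
\no &=& \proc(k, f).~f() & \mbox{of type $E(\rho)$}\\
f_0 &=& \proc().~\halt & \mbox{of type $\neg()$}
\end{array}$$
The type $X$ stands for truth and the type $\rho$ for falsity. A value of type
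$E(\sigma)$ tells which of them $\sigma$ is, and in the first case supplies $x$
as a value of type $\sigma$.

\subsection{Second-order logic}

Let $\varphi$ be a conjunction of $r$ clauses of three literals over the
variables $1, \ldots, n$. We write $i$ and $-i$ for the literals. In a
definition indexed by a clause $q$, we write $\ell_1, \ell_2, \ell_3$ for the
literals of this clause. Let
$$\Delta_{\varphi} = \proc[X](x : X).~P_1$$
where $P_1$ is defined in three parts.

The first part enumerates the assignments. Take $a = 2$, and for $l = 1, 2$ let
$$G_l = \proc(k).~\pick_l(U_1, U_2)(\proc(u).~u(k))$$
which has the type of $U_l$. For $1 \leq i \leq n$, let
$$\begin{array}{rcl}
P_i &=& \mathsf{let}~k = \proc[X_i, X_{-i}](g_i, e_i, e_{-i}, f_i).~P_{i+1}\\
&& \mathsf{in}~k[X, \rho](G_1, \yes, \no,~
\proc().~k[\rho, X](G_2, \no, \yes, f_{i-1}))
\end{array}$$
Here $g_i$ has type $\neg(\neg(T(X_i), T(X_{-i})))$, the variable $e_{\pm i}$
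has type $E(X_{\pm i})$, and $f_i$ has type $\neg()$.

The second part looks for a true literal in each clause. Let $P_{n+1} = C_1$,
and for $1 \leq q \leq r$ and $l = 1, 2, 3$, let
$$\begin{array}{rcl}
C_q &=& \mathsf{let}~k = \proc[Y_q](s_q, y_q).~C_{q+1}~\mathsf{in}~N_{q,1}\\
N_{q,l} &=& e_{\ell_l}(\proc(y).~k[X_{\ell_l}](S_{q,l}, y),~
\proc().~N_{q,l+1})\\
N_{q,4} &=& f_n()\\
S_{q,l} &=& \proc(z_1, z_2, z_3, k').~
\pick_l(\overline{z_1}, \overline{z_2}, \overline{z_3})(k')
\end{array}$$
where $\overline{z} = \proc(y, c).~z(y, c)$. Here $y_q$ has type $Y_q$ and $s_q$
has type
$$\neg(T(X_{\ell_1}), T(X_{\ell_2}), T(X_{\ell_3}), \neg(T(Y_q)))$$
The procedure $S_{q,l}$ has this type with $X_{\ell_l}$ in place of $Y_q$.

The third part executes the picks that the first two have selected. Let
$C_{r+1} = L_1$ and
$$\begin{array}{rclcrcl}
L_i &=& g_i(\proc(v_i, v_{-i}).~L_{i+1}) && L_{n+1} &=& R_1\\
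R_q &=& s_q(v_{\ell_1}, v_{\ell_2}, v_{\ell_3},
\proc(w).~w(y_q, \proc().~R_{q+1})) && R_{r+1} &=& \halt
\end{array}$$
where $v_{\pm i}$ has type $T(X_{\pm i})$ and $w$ has type $T(Y_q)$.

With these types $\Delta_{\varphi}$ is a closed procedure of type $\rho$,
whether or not $\varphi$ is satisfiable. It can be written in polynomial time.
We write $\Omega_{\varphi}$ for $\Omega_{\Delta_{\varphi}}$.

Let $t_{\varphi}$ be the translation of the closed command obtained from $L_1$
by replacing each $g_i$ with $G_1$, each $s_q$ with $S_{q,1}$, each $y_q$ with
$\Delta_{\varphi}$, and then all free type variables with $\rho$. It is
well-typed, and can also be written in polynomial time.

\begin{proposition}
\label{propsat}
~
\begin{enumerate}
\item If $\varphi$ is satisfiable, every maximal reduction from
$\Omega_{\varphi}^*$ passes through $t_{\varphi}$.
\item Every maximal reduction from $t_{\varphi}$ reaches $\id$ or
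$\Omega_{\varphi}^*$ in polynomially many steps, through schemes of polynomial
size. If it reaches $\id$ first, then $\varphi$ is satisfiable.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{propsim}, we may reason about executions.

(1) The first call replaces $X$ with $\rho$ and $x$ with $\Delta_{\varphi}$.
From then on, every type argument is $\rho$. The command $P_i$ runs $P_{i+1}$
with $(e_i, e_{-i}) = (\yes, \no)$. If $f_i$ is called, it runs $P_{i+1}$ again
with $(e_i, e_{-i}) = (\no, \yes)$ and $f_i = f_{i-1}$. The command $C_q$ goes
on to $C_{q+1}$ if some $e_{\ell_l}$ is $\yes$, and calls $f_n$ otherwise. This
is a backtracking search through all assignments, and it executes no pick.

As $\varphi$ is satisfiable, the search reaches an instance of $L_1$. The free
program variables of $L_1$ are the $g_i$, $s_q$ and $y_q$. In this instance,
$g_i$ is replaced with some $G_l$, $s_q$ with some $S_{q,l}$, $y_q$ with
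$\Delta_{\varphi}$, and all free type variables with $\rho$. After this
replacement of types, $G_1$ and $G_2$ differ only in the index of a pick whose
procedures have the same type. The same holds for $S_{q,1}$, $S_{q,2}$ and
$S_{q,3}$. By Proposition \ref{proploss}, the translation of the instance is
$t_{\varphi}$.

(2) The command $L_i$ executes a blind pick between $U_1$ and $U_2$. It goes on
to $L_{i+1}$ with $(v_i, v_{-i})$ equal to $(\pass, \omega)$ or to
$(\omega, \pass)$. These choices define an assignment, in which a literal $\ell$
is true when $v_{\ell}$ is $\pass$. The command $R_q$ then executes a blind pick
among the literals of the clause $q$. It goes on to $R_{q+1}$ if the literal
picked is true, and to $\Omega_{\varphi}$ otherwise. So $\halt$ is reached first
only if the assignment satisfies $\varphi$.

There are $O(n+r)$ calls and picks, each with a bounded number of arguments. In
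the instances of $L_i$ and $R_q$ that are met, each variable is replaced with
$\Delta_{\varphi}$ or with a procedure of bounded size. The commands between two
of these instances consist of procedures of bounded size and of boundedly many
parts of the first instance. All types have bounded size. Hence the schemes met
have polynomial size.
\end{proof}

\begin{theorem}[Normalizing strategies are NP-hard]
\label{thNP}
Let $\mathcal{S}$ be a normalizing strategy for second-order logic or for
$HA_2$. Then satisfiability is decidable in polynomial time with $\mathcal{S}$
as an oracle. In particular, $\mathcal{S}$ is not computable in polynomial time
unless $\mathrm{P} = \mathrm{NP}$.
\end{theorem}

\begin{proof}
By Proposition \ref{propembed}, it is enough to treat second-order logic. Given
$\varphi$, iterate $\mathcal{S}$ from $t_{\varphi}$ until $\id$ or
$\Omega_{\varphi}^*$ appears, and accept in the first case. By Proposition
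\ref{propsat}(2), this takes polynomial time and accepts only satisfiable
formulas.

Suppose that $\varphi$ is satisfiable and is rejected. Then $\mathcal{S}$ leads
from $t_{\varphi}$ to $\Omega_{\varphi}^*$, and by Proposition \ref{propsat}(1)
it leads from there back to $t_{\varphi}$. Since $\mathcal{S}$ is a function, it
repeats this cycle forever, so it is not normalizing.
\end{proof}

\subsection{Higher-order logic}
\label{secho}

In higher-order logic the secret can be the value of a type, and the lower bound
becomes unconditional.

We use the presentation of this logic as System $F_{\omega}$ \cite{Girard72}.
The {\em kinds} are built from $*$ with $\rightarrow$. The types are the terms
of kind $*$ of the simply-typed $\lambda$-calculus over the kinds, with $\imp$
and a quantifier at each kind. A scheme may be abstracted over a variable of any
kind and applied to a term of that kind. A conversion rule identifies
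$\beta$-equal types. As in \cite{DJ}, conversion is used for typing only:
annotations are not reduced, and are compared up to renaming of bound variables.
Thus a redex can still be contracted in polynomial time.

We extend program types in the same way, and let their translation commute with
abstraction and application. When the body of a procedure is a call, the type
$B$ in its translation is computed from the type recorded in this call.
Propositions \ref{proploss} and \ref{propsim} hold with the same proofs, which
use only the outer form of the annotations.

Call a term {\em pure} if it contains neither $\imp$ nor quantifiers. A closed
pure term $g$ of kind $* \rightarrow * \rightarrow *$ has the normal form
$\lambda Y_1 \lambda Y_2~Y_l$, where $l$ is $1$ or $2$. We call $l$ the
{\em value} of $g$. We use the following form of Statman's theorem.

\begin{proposition}[Statman \cite{Statman}, Mairson \cite{Mairson}]
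\label{propstatman}
The value of $g$ is not computable in elementary time, that is, in time bounded
by a tower of exponentials of fixed height.
\end{proposition}

The next proposition turns $g$ into a program. It is the usual construction of a
logical predicate, written in our language.

\begin{proposition}
\label{propreflect}
Let $R$ be $T$ or $E$, and write $R(\sigma) = \neg(\vec{\tau}(\sigma))$. From
$g$ one can compute in elementary time a closed procedure $g^R$, without picks,
of type
$$\fa Y_1 Y_2~\neg(R(Y_1), R(Y_2), \vec{\tau}(g~Y_1~Y_2))$$
such that every closed command $g^R[\sigma_1, \sigma_2](V_1, V_2, \vec{W})$
executes to $V_l(\vec{W})$, where $l$ is the value of $g$.
\end{proposition}

\begin{proof}
For $M$ of kind
$\theta = \theta_1 \rightarrow \ldots \rightarrow \theta_s \rightarrow *$,
define
$$R_{\theta}(M) = \fa Y_1 \ldots Y_s~
\neg(R_{\theta_1}(Y_1), \ldots, R_{\theta_s}(Y_s),
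\vec{\tau}(M~Y_1 \ldots Y_s))$$
so that $R_* = R$. After $\eta$-expansion, which takes elementary time and does
not change the value of $g$, pure terms have the form
$$M = \lambda Y_1 \ldots Y_s~(N~M_1 \ldots M_p)$$
Here the body has kind $*$, the $M_i$ have the same form as $M$, and $N$ is a
variable or has the same form. We keep the prefix even when $s = 0$, so that
this form is stable under substitution.

Give each variable $Y$ of kind $\theta$ a program variable $Y^R$ of type
$R_{\theta}(Y)$, and let
$$M^R = \proc[Y_1, \ldots, Y_s](Y_1^R, \ldots, Y_s^R, \vec{z}).~
N^R[M_1, \ldots, M_p](M_1^R, \ldots, M_p^R, \vec{z})$$
By induction, $M^R$ has type $R_{\theta}(M)$, up to conversion.

This construction commutes with substitution. Hence each call in the execution
of $g^R[\sigma_1, \sigma_2](V_1, V_2, \vec{W})$, after the first, corresponds to
a head step
$$((\lambda \vec{Y}~K)~\vec{M}) \longrightarrow [\vec{M}/\vec{Y}]K$$
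from the body of $g$, and passes on the arguments $\vec{W}$ unchanged. These
head steps terminate, since those with a non-empty prefix are $\beta$-reductions
of a simply-typed term and the others remove an empty prefix. They end with the
variable $Y_l$, so the execution reaches $V_l(\vec{W})$.
\end{proof}

\begin{theorem}[Normalizing strategies are not elementary]
\label{thHO}
No normalizing strategy for the schemes of higher-order logic is computable in
elementary time.
\end{theorem}

\begin{proof}
Given $g$, let $\sigma_1 = (g~X~\rho)$ and $\sigma_2 = (g~\rho~X)$, and define
$$\begin{array}{rcl}
F_1 &=& \proc(y : \sigma_1, c).~g^T[X, \rho](\pass, \omega, y, c)\\
F_2 &=& \proc(y : \sigma_2, c).~g^T[\rho, X](\omega, \pass, y, c)\\
K_i &=& \proc(y : \sigma_i).~\pick_i(F_1, F_2)
(\proc(w : T(\sigma_i)).~w(y, f_0))\\
\Delta &=& \proc[X](x : X).~g^E[X, \rho](\yes, \no, K_1,~
\proc().~g^E[\rho, X](\no, \yes, K_2, f_0))
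\end{array}$$
The procedure $F_i$ has type $T(\sigma_i)$ and $K_i$ has type $\neg(\sigma_i)$.
So $\Delta$ is a closed procedure of type $\rho$, whatever the value $l$ of $g$.

By Proposition \ref{propreflect}, calls lead from $\Omega_{\Delta}$ to
$K_l(\Delta)$, with $X$ replaced by $\rho$, and then to the pick in $K_l$. Both
$\sigma_1$ and $\sigma_2$ have become the term $(g~\rho~\rho)$, so this pick is
blind. By Proposition \ref{proploss}, its translation $t_g$ is the same for
$K_1$ and for $K_2$. Hence $t_g$ can be computed from $g$ in elementary time,
without knowing $l$.

By Proposition \ref{propreflect} again, the outcome $l$ leads to a call of
$\pass$. The other outcome leads to a call of $\omega$ on $\Delta$, hence to
$\Omega_{\Delta}$, and so back to the same pick. By Proposition \ref{propsim},
no choice is offered on the way. A normalizing strategy $\mathcal{S}$ must
therefore select the outcome $l$ from $t_g$. Thus the value of $g$ is $1$
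exactly when the step from $t_g$ to $\mathcal{S}(t_g)$ fills the slot of the
pick. We conclude with Proposition \ref{propstatman}.
\end{proof}

\section{Future Work}

Theorem \ref{thSN} concerns rules without marks. We do not know whether a fixed
finite number of marks can restore strong normalization for simple types.

For second-order logic, there remains a large gap between the lower bound of
Theorem \ref{thNP} and the strategy of Proposition \ref{propcomputable}, which
computes lengths of reductions in System $F$. It is open whether some
normalizing strategy is primitive recursive. A primitive recursive well-ordering
of the terms of System $F$, along which reduction decreases, would give one: it
would suffice to reduce the least naming of each scheme.

\end{document}
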